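\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\FF{\mathbb F}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\q{\mathfrak q}
\def\CM{Cohen--Macaulay}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Galois groups, branch loci, and plus closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be an excellent local domain of characteristic $p$, and $t$ a nonzero
nonunit such that $R_t$ is normal. We show that the integral closure of $R$ in
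the maximal \'etale extension of $R_t$ is a big \CM\ algebra exactly when $R_t$
is \CM, and is pure in $R^+$ exactly when $R_t$ is regular. We also prove that
an element of the Frobenius closure of an ideal lies in the expansion of the
ideal to an extension whose Galois group is any given $p$--group of large enough
order, with a sharp bound on the order. For plus closure, solvable groups do not
suffice, as conjectured by Sannai and Singh.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a Noetherian domain of prime characteristic $p$, with absolute
integral closure $R^+$. If $R$ is excellent and local, then $R^+$ is a big \CM\
algebra by the theorem of M.~Hochster and C.~Huneke \cite{HH}. A.~K.~Singh found
that inseparable extensions are not needed for this. His main theorem
\cite[Theorem 3.1]{Si} says that, for $R$ excellent, an element $z$ of the
Frobenius closure $I^F$ lies in $IS$ for some module--finite separable extension
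$S$. It follows that the separable part of $R^+$ is a big \CM\ algebra which
computes the plus closure $I^+=IR^+\cap R$. Later A.~Sannai and Singh \cite{SS}
proved that $S$ can be taken generically Galois with solvable group, and
conjectured that this fails for $z\in I^+$. In this paper we study how far the
Galois group and the branch locus of $S$ can be prescribed in advance.

If $I$ is a proper ideal with $n+1$ generators and $z^q\in I^{[q]}$, we show that
the Galois group may be \emph{any} $p$--group of order at least $q^n$. For
instance it may be cyclic, or elementary abelian. The bound $q^n$ is optimal; see
Theorem \ref{group} and Example \ref{sharp}.

For the branch locus, fix $t\neq0$ with $R_t$ normal, and let $R^{+t}$ be the
union of the module--finite extensions of $R$ in $R^+$ that are \'etale over
$R_t$. If $R_t$ is regular, we prove that $I^+=IR^{+t}\cap R$ for every ideal
$I$. Thus any one hypersurface containing the singular locus serves as the branch
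locus for all ideals. For an excellent local domain and a nonunit $t$, Theorems
\ref{iff} and \ref{bigcm} give the exact conditions:
\begin{align*}
R^{+t}\text{ is pure in }R^+ \quad&\Longleftrightarrow\quad R_t\text{ is regular},\\
R^{+t}\text{ is a balanced big \CM\ algebra}\quad&\Longleftrightarrow\quad
R_t\text{ is \CM}.
\end{align*}

We obtain \'etale equations by adding a small linear term to inseparable ones.
This is the device of \cite{Si}; it appears in other settings in \cite{Ke} and
\cite{Sh}. The induction in the proof of Theorem \ref{bigcm} is that of Huneke
and G.~Lyubeznik \cite{HL}. For related work on annihilating cohomology by finite
covers see \cite{Bh} and \cite{Qu}.

In Section \ref{computation} we prove the conjecture of Sannai and Singh, and
find that no finite group can be avoided as a subquotient of the Galois groups
needed for plus closure.

\section{Preliminaries}

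All rings have characteristic $p>0$, and $q=p^e$ is a power of $p$. Throughout,
$R$ is a Noetherian domain with fraction field $K$, and integral extension
domains of $R$ are viewed inside $R^+$. Such an extension is \emph{generically
Galois with group} $G$ if its fraction field is Galois over $K$ with group $G$.
The ideal $I^{[q]}$ is generated by the $q$th powers of the elements of $I$, and
$I^F$ consists of the $z$ with $z^q\in I^{[q]}$ for some $q$. We write
$\wp(w)=w^p-w$, and $\ell$ for length.

\begin{definition}
Let $t\in R$ be nonzero. An extension domain $S$ of $R$ is
\emph{$t$--\'etale} if it is module--finite over $R$ and $S_t$ is \'etale over
$R_t$. When $R_t$ is normal, $R^{+t}$ is the union of the $t$--\'etale extensions
of $R$ in $R^+$.
\end{definition}

Suppose $R_t$ is normal. Then domains $E$ that are finite \'etale over $R_t$ are
normal, and their fraction fields are closed under composita and conjugation
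\cite[I, \S10]{SGA}. Each $E$ equals $S_t$ for a $t$--\'etale $S$, which may be
chosen to contain any finite subset of $E\cap R^+$. Hence the union defining
$R^{+t}$ is directed, the generically Galois extensions are cofinal in it, and
$R^{+t}$ is the integral closure of $R$ in the compositum of these fields. In
particular $R^{+t}$ is a normal domain, $(R^{+t})_t$ is faithfully flat over
$R_t$, and $S^{+t}=R^{+t}$ for every $t$--\'etale $S$.

We use two classical results. By Hochster \cite{Ho}, a regular ring of
characteristic $p$ is a direct summand of each module--finite extension. By Kunz
\cite{Ku}, the Frobenius map of a regular ring is flat; moreover a local ring
$(D,\n)$ of dimension $d$ satisfies $\ell(D/\n^{[q]})\ge q^d$, and is regular if
equality holds for $q=p$.

\section{Extensions with prescribed Galois group}

For Frobenius closure we have the following result.

\begin{theorem}\label{group}
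Let $I=(x_0,\dots,x_n)$ be an ideal of $R$, where $t=x_0$ is a nonzero nonunit,
and let $z\in R$ satisfy $z^q\in I^{[q]}$. Then for every finite $p$--group $G$
of order at least $q^n$ there is a $t$--\'etale extension $S$, generically Galois
with group $G$, such that $z\in IS$.
\end{theorem}

The proof needs two lemmas, in which $t$ is a nonzero nonunit. Call a domain $E$
\emph{Galois over $R_t$ with group} $\Gamma$ if it is finite \'etale of rank
$|\Gamma|$ over $R_t$, and $\Gamma$ acts faithfully on it by $R_t$--algebra
automorphisms. The first lemma adapts a construction of Witt \cite{Wi}.

\begin{lemma}\label{witt}
Let $E$ be Galois over $R_t$ with group $\Gamma$, and let $\Gamma'\to\Gamma$ be a
surjection with central kernel of order $p$. There exist $c,c'\in E$ such that,
for each $a\in R_t$, at least one of the rings
\[
E[W]/(\wp(W)-c-a),\qquad E[W]/(\wp(W)-c'-a)
\]
is a domain that is Galois over $R_t$ with group $\Gamma'$.
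\end{lemma}

\begin{proof}
Write $\Gamma'=\FF_p\times\Gamma$, with product
$(i,\sigma)(j,\tau)=(i+j+\omega(\sigma,\tau),\sigma\tau)$ for a normalized
cocycle $\omega$. Since $E$ has an element of trace $1$, we have
$H^i(\Gamma,E)=0$ for $i>0$. Hence
$\omega(\sigma,\tau)=h_\sigma+\sigma h_\tau-h_{\sigma\tau}$ for some
$h_\sigma\in E$. As $\wp(\omega)=0$, the elements $\wp(h_\sigma)$ form a cocycle,
so $\wp(h_\sigma)=\sigma c-c$ for some $c\in E$. For $a\in R_t$, the ring
$E[W]/(\wp(W)-c-a)$ is finite \'etale of rank $|\Gamma'|$ over $R_t$. The group
$\Gamma'$ acts faithfully on it, with $(i,\sigma)$ acting as $\sigma$ on $E$ and
sending $W$ to $W+h_\sigma+i$. This ring is a domain if $c+a\notin\wp(L)$, where
$L$ is the fraction field of $E$. It therefore suffices to find $b\in R_t$ with
$b\notin\wp(L)$, and to set $c'=c+b$.

By the Krull--Akizuki theorem there is a discrete valuation $v$ of $K$, with
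value group $\mathbb Z$, that is nonnegative on $R$ and positive on $t$. Choose
$r\in R$ with $v(r)$ prime to $p$. For large $j$ the elements $r/t^{pj}$ have
distinct negative values prime to $p$, so they are distinct modulo $\wp(K)$. On
the other hand $(K\cap\wp(L))/\wp(K)$ is finite, by Artin--Schreier theory. So
some $r/t^{pj}$ lies outside $\wp(L)$.
\end{proof}

\begin{lemma}\label{moore}
Let $q=p^e>1$ and $a\in R$. Let $0<m_1<\dots<m_e$ be integers and set
$s_j=t^{-m_j}$. If $w_1,\dots,w_e\in (R^+)_t$ satisfy
$\wp(w_j)\in as_j^{pq}+s_jR^+$, then some $\FF_p[t]$--linear combination of the
$w_j$ lies in $a^{1/q}+tR^+$.
\end{lemma}

\begin{proof}
Put $f_j=\wp(w_j)$. The element $w_j/s_j^q$ is a root of
$T^p-s_j^{q-pq}T-f_j/s_j^{pq}\in R^+[T]$, so $w_j\in s_j^qR^+$. Iterating
$w_j=f_j^{1/p}+w_j^{1/p}$ gives $w_j=f_j^{1/p}+\dots+f_j^{1/q}+w_j^{1/q}$. Since
$s_jR^+$ contains $w_j^{1/q}$ and is closed under $p$th roots, we obtain
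\begin{equation}\label{expand}
w_j\ \in\ \sum_{l=1}^e s_j^{p^l}a^{p^{l-1}/q}+s_jR^+ .
\end{equation}
Consider the matrix $M=(X^{-m_jp^l})_{1\le j,l\le e}$ over $\FF_p((X))$. By the
rearrangement inequality, the diagonal term of $\det M$ has strictly smaller
order than the other terms, so $\ord\det M=-\sum_i m_ip^i$. Likewise, the minor
omitting row $j$ and column $1$ has order at least
$-\sum_{i<j}m_ip^{i+1}-\sum_{i>j}m_ip^i$. By Cramer's rule, the solution of the
equations $\sum_j\mu_jX^{-m_jp^l}=\delta_{l1}$, $1\le l\le e$, satisfies
\[
\ord\mu_j\ \ge\ m_jp^j-\sum_{i<j}m_i(p^{i+1}-p^i)\ \ge\ pm_j\ >\ m_j .
\]
Truncate $\mu_j$ modulo $X^{1+qm_e}$ to a polynomial $\nu_j$. Then
$\nu_j(t)s_j$ and $\sum_j\nu_j(t)s_j^{p^l}-\delta_{l1}$ belong to $t\FF_p[t]$.
Now \eqref{expand} gives $\sum_j\nu_j(t)w_j\in a^{1/q}+tR^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{group}]
Write $z^q=\sum_{i=0}^na_ix_i^q$ with $a_i\in R$. The group $G$ is obtained from
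the trivial group by at least $ne$ central extensions with kernel of order $p$.
Starting from $R_t$, we realize these one at a time by Lemma \ref{witt}, and
arrive at a domain $E\subseteq(R^+)_t$ that is Galois over $R_t$ with group $G$.

The parameters $a$ are chosen as follows. Divide the first $ne$ steps into $n$
blocks of $e$ steps. At step $j$ of block $i$, given $c$ and $c'$, take
$m_j>m_{j-1}$ so large that $t^{m_j}c$ and $t^{m_j}c'$ lie in $R^+$; here
$m_0=0$. Then use $a=a_it^{-pqm_j}$. In the remaining steps use $a=0$.

Lemma \ref{moore}, applied to block $i$, yields $u_i\in E$ with
$u_i\in a_i^{1/q}+tR^+$. (If $q=1$, take $u_i=a_i$.) The element
\[
u_0=\frac{z-\sum_{i=1}^nu_ix_i}{t}
=a_0^{1/q}+\sum_{i=1}^n\frac{a_i^{1/q}-u_i}{t}\,x_i
\]
then lies in both $E$ and $R^+$. Let $S$ be generated over $R$ by a finite
$G$--stable subset of $E\cap R^+$ that contains $u_0,\dots,u_n$ and generates $E$
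over $R_t$. Then $S_t=E$ and $z=\sum_{i=0}^nu_ix_i\in IS$.
\end{proof}

\begin{remark}
The extension constructed in \cite{Si} is also \'etale away from $x_0$; what is
new in Theorem \ref{group} is the group. For a domain that is not Noetherian, one
may apply the theorem to a finitely generated subring containing $z$, the $x_i$
and the $a_i$, and take a compositum. This gives an extension whose group is a
subgroup of $G$.
\end{remark}

The bound on the order of $G$ cannot be lowered, for any $n$ and $q$.

\begin{example}\label{sharp}
Let $k$ be a field, let
\[
R=k[x_0,\dots,x_n,a_0,\dots,a_n,z]/(z^q-a_0x_0^q-\dots-a_nx_n^q),
\]
and let $S$ be a module--finite extension domain with $z=\sum u_ix_i$ for some
$u_i\in S$. We claim that $q^n$ divides $[L:K]$, where $L$ is the fraction field
of $S$.

The ring $R$ is contained in the polynomial ring in the variables
\[
x_0,\quad x_1/x_0,\ \dots,\ x_n/x_0,\quad z/x_0,\quad a_1,\ \dots,\ a_n .
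\]
Let $V$ be the localization of this polynomial ring at $(x_0)$. Let $W$ be a
valuation ring of $L$ extending $V$, with center $\q$ on $S$. Then $\q$ lies over
$(x_0,\dots,x_n,z)R$, so $x_0,\dots,x_n$ is a system of parameters of $S_\q$. The
relation $\sum(a_i-u_i^q)x_i^q=0$ therefore forces $a_i-u_i^q\in\q$ for all $i$.
Thus the residue field of $W$ contains $a_1^{1/q},\dots,a_n^{1/q}$, and its
degree over that of $V$ is divisible by $q^n$. Since $V$ is excellent, $[L:K]$ is
the sum over all $W$ of ramification index times residue degree. The claim
follows.
\end{example}

\section{Extensions with prescribed branch locus}

In this section $t$ is a nonzero element such that $R_t$ is normal, and
$B=R^{+t}$. Our arguments rest on solving monic equations in $B$ modulo powers
of $t$.

\begin{lemma}\label{approx}
Let $d\ge1$, and let $f_1,\dots,f_n\in B[U_1,\dots,U_n]$ be such that each
$f_j-U_j^d$ has total degree less than $d$. For every $N\ge0$ there is $u\in B^n$
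with $f_j(u)\in t^NB$ for all $j$.
\end{lemma}

\begin{proof}
Choose a $t$--\'etale $S$ containing the coefficients, and set
\[
C=S[U_1,\dots,U_n]/(f_j^p-t^{pN}U_j:\ 1\le j\le n).
\]
The leading forms of the relations are the $U_j^{dp}$, so $C$ is free of rank
$(dp)^n$ over $S$. The Jacobian matrix is $-t^{pN}$ times the identity, so $C_t$
is \'etale over the normal domain $S_t$. A connected component of $C_t$ embeds in
$B_t$ over $S$. The images $u_j$ of the $U_j$ are integral over $S$, so they lie
in $B$. Finally $(f_j(u)/t^N)^p=u_j$, and $B$ is normal.
\end{proof}

\begin{theorem}\label{linear}
Suppose $R_t$ is regular. For every module--finite extension ring $T$ of $R$
there is a generically Galois $t$--\'etale extension $S$, together with an
$R$--linear map $\sigma\colon T\to S$ such that $\sigma(1)=1$.
\end{theorem}

\begin{proof}
As $T$ is finitely generated, it suffices to construct $\sigma\colon T\to B$. Put
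$A=R_t$. By Hochster's theorem there is $\lambda_0\in\Hom_A(T_t,A)$ with
$\lambda_0(1)=1$. Let $\lambda_1,\dots,\lambda_n$ generate the module of
functionals that vanish on $1$, so that $\lambda_0,\dots,\lambda_n$ generate
$\Hom_A(T_t,A)$.

Let $F_*A$ denote $A$ viewed as an $A$--module through Frobenius. It is flat, so
$\Hom_A(T_t,F_*A)=\Hom_A(T_t,A)\otimes_AF_*A$. Applying this to the maps
$y\mapsto\lambda_i(y^p)$, we find $a_{ij}\in A$ with
\[
\lambda_i(y^p)=\sum_{j=0}^na_{ij}\lambda_j(y)^p
\qquad\text{for all }y\in T_t,\ 0\le i\le n .
\]
Setting $y=1$ shows that $a_{00}=1$, and that $a_{i0}=0$ for $i\ge1$. Dividing
$\lambda_1,\dots,\lambda_n$ by $t^m$ multiplies $a_{0j}$ by $t^{pm}$ and $a_{ij}$
by $t^{(p-1)m}$, for $i,j\ge1$. We may thus assume that all $a_{ij}$ lie in $R$.

Choose $N$ with $t^N\lambda_j(y)^p\in R$ for all $y\in T$ and all $j$. By Lemma
\ref{approx} there are $u_1,\dots,u_n\in B$ such that
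\[
\varepsilon_j=u_j^p-\sum_{i=1}^na_{ij}u_i-a_{0j}\ \in\ t^NB
\qquad\text{for }1\le j\le n.
\]
Define $\sigma=\lambda_0+\sum_{i=1}^nu_i\lambda_i\colon T\to B_t$. Then
$\sigma(1)=1$, and for $y\in T$ we have
\begin{equation}\label{defect}
\sigma(y)^p-\sigma(y^p)=\sum_{j=1}^n\varepsilon_j\lambda_j(y)^p\ \in\ B .
\end{equation}
Let $y_1,\dots,y_r$ generate $T$ as an $R$--module, and put $v_k=\sigma(y_k)$.
Each $y_k^p$ is an $R$--linear combination of the $y_l$, so \eqref{defect} gives
$v_k^p\in B+\sum_lBv_l$. Hence $B[v_1,\dots,v_r]$ is spanned over $B$ by the
monomials with all exponents less than $p$. The $v_k$ are therefore integral over
the normal domain $B$, and $\sigma(T)\subseteq B$.
\end{proof}

\begin{corollary}\label{plus}
Suppose $R_t$ is regular. Then:
\begin{enumerate}
\item $I^+=IR^{+t}\cap R$ for every ideal $I$ of $R$.
\item The inclusion $R^{+t}\subseteq R^+$ is pure.
\item $R$ is a splinter, i.e., a direct summand of each module--finite extension,
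if and only if it is a direct summand of each generically Galois $t$--\'etale
extension.
\end{enumerate}
\end{corollary}

\begin{proof}
Consider a finite system of linear equations over $B$ with a solution in $R^+$.
Its coefficients lie in a $t$--\'etale $S$, and the solution lies in a
module--finite extension $T$ of $S$. As $S_t$ is regular and $S^{+t}=B$, Theorem
\ref{linear} gives an $S$--linear map $T\to B$ fixing $1$. This map carries the
solution to a solution in $B$. That proves (2), and (1) follows. For (3), compose
the map $\sigma$ of Theorem \ref{linear} with a splitting $S\to R$.
\end{proof}

An excellent domain always has an element $t\neq0$ with $R_t$ regular, so this
contains \cite[Corollaries 3.4 and 3.9]{Si}. If (1) holds, then localizing at $t$
shows that all ideals of $R_t$ are plus closed. One might hope that this is the
only constraint on $R_t$. The next theorem shows that it is not.

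\begin{theorem}\label{iff}
Let $(R,\m)$ be an excellent local domain, and $t\in\m$ a nonzero element such
that $R_t$ is normal. With $B=R^{+t}$, the following are equivalent:
\begin{enumerate}
\item $R_t$ is regular;
\item $B\subseteq R^+$ is pure;
\item $IB^{1/q}\cap B=IB$ for every ideal $I$ of $R$ and every $q$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary \ref{plus}, (1) implies (2), and clearly (2) implies (3). Assume
(3), and let $P$ be a prime of height $d\ge1$ with $t\notin P$. We show that
$R_P$ is regular.

Let $D$ be the localization of $\widehat R$ at a minimal prime of $P\widehat R$.
By excellence, $R_P\to D$ is flat with regular fibers. So $D$ is a normal local
domain of dimension $d$ with maximal ideal $PD$, and $-\otimes_{R_P}D$ preserves
lengths. The image $R_1$ of $\widehat R$ in $D$ is a complete local domain
containing $R$, and we may regard $R^+$ as a subring of $R_1^+$.

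There is an $R_1$--linear map $\psi\colon R_1^+\to R_1$ with $c=\psi(1)\ne0$. We
recall the standard argument. The ring $R_1$ is module--finite over a complete
regular local ring $A$. The inclusion $A\to R_1^+$ is pure by Hochster's theorem,
and hence has a splitting $\pi$, since $A$ is complete. Compose the map
$R_1^+\to\Hom_A(R_1,A)$, $y\mapsto(r\mapsto\pi(ry))$, with an embedding in $R_1$
of the torsion--free rank one module $\Hom_A(R_1,A)$.

We claim that if $J$ is an ideal of $R$, and $f\in R$ satisfies
$(JR_P:f)=PR_P$, then
\begin{equation}\label{colon}
c\,(J^{[q]}D:_Df^q)\subseteq P^{[q]}D\qquad\text{for all }q.
\end{equation}
By flatness it suffices to show that $cr\in P^{[q]}D$ whenever $r\in R$ and
$rf^q\in J^{[q]}$. Fix $N$. Lemma \ref{approx}, applied to the polynomials
$U^q-\beta$ with $\beta\in B$, gives $B^{1/q}=B+t^NB^{1/q}$. Choose $b\in B$ with
$r^{1/q}\in b+t^NB^{1/q}$. Since $r^{1/q}f\in JB^{1/q}$, we have
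\[
bf\ \in\ JB+t^N(J,f)B^{1/q}.
\]
By (3), applied to $I=t^N(J,f)$, it follows that $bf\in JB+t^NfB$. After changing
$b$ by an element of $t^NB$, we may assume that $bf\in JB$. As $B_P$ is flat over
$R_P$, this gives $b\in PB_P$. Thus $sb^q\in P^{[q]}B$ for some
$s\in R\smallsetminus P$, and so $\psi(b^q)\in P^{[q]}D\cap R_1$. But
$r\in b^q+t^NB$, whence
\[
cr\ \in\ (P^{[q]}D\cap R_1)+t^NR_1 .
\]
This holds for all $N$, and \eqref{colon} follows from Krull's intersection
theorem.

Put $h(q)=\ell(D/P^{[q]}D)$. Choose a composition series
$P^{[p]}R_P=J_0\subset\dots\subset J_{h(p)}=R_P$, with $J_{i+1}=J_i+(f_i)$ and
$f_i\in R$. Taking Frobenius powers, and using \eqref{colon}, we get
\[
h(pq)=\sum_i\ell\big(D/(J_i^{[q]}D:f_i^q)\big)
\ \ge\ h(p)\,\ell\big(D/(P^{[q]}D:c)\big).
\]
The last length equals $h(q)-\ell\big(D/(P^{[q]},c)D\big)=h(q)-O(q^{d-1})$.
Divide by $q^d$, and let $\gamma=\limsup h(q)/q^d$, which is finite and positive.
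We obtain $p^d\gamma\ge h(p)\gamma$. Hence $h(p)\le p^d$, and $R_P$ is regular by
Kunz's theorem.
\end{proof}

\begin{example}
Let $R=k[[x,y,z,t]]/(xy-z^2)$. Then $R_t$ is F--regular but not regular, so
condition (3) fails. Consequently there are a $t$--\'etale $S$, an ideal $I$, and
an element $\xi\in(IS)^F$, such that $\xi\notin IS'$ for every $t$--\'etale
extension $S'$ of $S$. Yet $S_t$, being \'etale over $R_t$, is F--regular. So in
Corollary \ref{plus}\,(1), regularity cannot be weakened to F--regularity.
\end{example}

The \CM\ property of $B$ needs less than regularity. The following lemma takes
the place of the equational lemma of \cite{HL}. We write $F$ for the Frobenius
action on local cohomology.

\begin{lemma}\label{bijective}
Let $P$ be a prime of $R$ containing $t$, let $e\ge1$, and let
$r_1,\dots,r_e\in R_P$. Then $F^e+r_1F^{e-1}+\dots+r_e$ acts bijectively on
$H^i_P(B_P)$ for every $i$.
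\end{lemma}

\begin{proof}
Put $g(T)=T^q+r_1T^{q/p}+\dots+r_eT$, where $q=p^e$. Let $W$ be a multiplicative
set of nonzero elements of $R$ containing $R\smallsetminus P$. We show that $g$
acts bijectively on $W^{-1}B_t/W^{-1}B$.

The action is injective because $g$ is monic and $W^{-1}B$ is normal. Given
$\beta\in W^{-1}B_t$, choose $s=wt^k$, with $w\in W$, such that the monic
polynomial $f(U)=s^q(g(U/s)-\beta)$ has coefficients in $B$. By Lemma
\ref{approx} there is $u\in B$ with $f(u)\in t^{kq}B$. Then
$g(u/s)-\beta\in W^{-1}B$, which proves surjectivity.

Now let $x_1,\dots,x_m$ be nonzero generators of $P$. The \v Cech complex of
$B_P$ on $t,x_1,\dots,x_m$ is quasi--isomorphic, up to a shift and compatibly
with $g$, to the \v Cech complex of $(B_t/B)_P$ on $x_1,\dots,x_m$. The terms of
the latter are direct sums of modules $W^{-1}B_t/W^{-1}B$, so $g$ is an
automorphism of it.
\end{proof}

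\begin{theorem}\label{bigcm}
Let $(R,\m)$ be a local domain that is excellent, or is a homomorphic image of a
\CM\ local ring. Let $t$ be a nonzero element such that $R_t$ is normal. Then
$R^{+t}$ is a balanced big \CM\ algebra for $R$ if and only if $R_t$ is \CM. In
that case there is a generically Galois $t$--\'etale extension $S$ such that
$H^i_\m(R)\to H^i_\m(S)$ is zero for all $i<\dim R$.
\end{theorem}

\begin{proof}
Suppose $B$ is a balanced big \CM\ algebra. A prime $P$ of height $d$ contains
$d$ elements that are part of a system of parameters of $R$, and these form a
regular sequence on $B_P$. If $t\notin P$, then $B_P$ is faithfully flat over
$R_P$, so $R_P$ is \CM.

Now suppose $R_t$ is \CM. Under either hypothesis on $R$, each $R_P$ is
universally catenary with \CM\ formal fibers. We prove the following statement by
induction on $d=\hgt P$.

\smallskip
\noindent$(*)$ \emph{For each prime $P$ and each $t$--\'etale $S$, there is a
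$t$--\'etale $S'\supseteq S$ such that $H^i_P(S_P)\to H^i_P(S'_P)$ is zero for all
$i<\hgt P$.}
\smallskip

If $t\notin P$, then $S_P$ is free over the \CM\ ring $R_P$, and we take $S'=S$.
Assume $t\in P$. Since the $t$--\'etale extensions form a directed set, we may
fix $i<d$.

We first arrange that the image has finite length. The completion $A$ of $R_P$ is
equidimensional \cite[Theorem 31.7]{Ma}. Write it as a quotient of a regular
local ring $\Lambda$ of dimension $n$, and set
$N(S)=\Ext^{n-i}_\Lambda(S\otimes_RA,\Lambda)$. This is a finitely generated
$A$--module with Matlis dual $H^i_P(S_P)$.

Let $\q$ be a nonmaximal associated prime of $N(S)$. Then $P'=\q\cap R$ is
properly contained in $P$. By local duality, the Matlis dual of $N(S)_\q$ is
$H^j_\q(S\otimes_RA_\q)$, where $j=i-\dim A/\q<\hgt\q$. The fiber $A_\q/P'A_\q$
is \CM\ of dimension $\delta=\hgt\q-\hgt P'$. By flatness and d\'evissage,
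$H^a_\q(M\otimes A_\q)=0$ for every $P'$--torsion $R_{P'}$--module $M$ and every
$a\ne\delta$. The spectral sequence for the composite of the two torsion functors
therefore gives an isomorphism, natural in $S$,
\[
H^j_\q(S\otimes_RA_\q)\cong
H^\delta_\q\big(H^{j-\delta}_{P'}(S_{P'})\otimes_{R_{P'}}A_\q\big).
\]
Since $j-\delta<\hgt P'$, the inductive hypothesis provides a $t$--\'etale
$S''\supseteq S$ such that $N(S'')_\q\to N(S)_\q$ is zero. One $S''$ serves for
the finitely many $\q$. The image of $N(S'')\to N(S)$ then has no nonmaximal
associated prime, so it has finite length. Dually, the image of
$H^i_P(S_P)\to H^i_P(S''_P)$ has finite length.

The image $H$ of $H^i_P(S_P)$ in $H^i_P(B_P)$ is thus a finitely generated
$R_P$--module that is stable under $F$. Each $\eta\in H$ therefore satisfies an
equation $F^e\eta+r_1F^{e-1}\eta+\dots+r_e\eta=0$ with $e\ge1$ and $r_k\in R_P$.
By Lemma \ref{bijective}, $H=0$. Hence the finitely generated image in
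$H^i_P(S''_P)$ dies in some $t$--\'etale $S'\supseteq S''$. This proves $(*)$.

The case $P=\m$ gives the last assertion of the theorem. Taking limits, we also
get $H^i_P(B_P)=0$ for all $P$ and all $i<\hgt P$. Let $x_1,\dots,x_k$ be part of
a system of parameters, and assume inductively that $x_1,\dots,x_{k-1}$ is a
regular sequence on $B$. If $x_k$ is a zerodivisor on
$\overline B=B/(x_1,\dots,x_{k-1})B$, then the $R$--module $\overline B$ has an
associated prime $P$ containing $x_1,\dots,x_k$. As $R$ is a catenary local
domain, $\hgt P\ge k$. The long exact sequences of local cohomology then give
$H^0_P(\overline B_P)=0$, a contradiction. Finally, $\m B\neq B$ because $B$ is
integral over $R$.
\end{proof}

For $R$ excellent, the separable part of $R^+$ is the directed union of the rings
$R^{+t}$ with $R_t$ regular. So Theorem \ref{bigcm} contains
\cite[Theorem 3.10]{Si}.

\section{A computation of Galois groups}\label{computation}

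We now show that Theorem \ref{group} has no analogue for plus closure. Let $q>1$
and $n\ge1$, put $Q=q^n$, and let $c_1,\dots,c_n$ be algebraically independent
over $\FF_q$. By Dickson's theorem \cite{Di}, the polynomial
\[
g(T)=T^{q^n}+c_1T^{q^{n-1}}+\dots+c_nT
\]
has Galois group $\GL_n(\FF_q)$ over $k=\FF_q(c_1,\dots,c_n)$, acting in the
standard way on the $\FF_q$--vector space of roots. The group is the same over
any field in which $k$ is algebraically closed.

Sannai and Singh \cite[Examples 4.1 and 4.2]{SS} considered the hypersurface
\begin{equation}\label{ssring}
R=k(a,b)[x,y,z]\big/\big((xy)^Qg(z/xy)+ax^Q+by^Q\big),
\end{equation}
where $a,b$ are indeterminates. They showed that $z\in(x,y)^+$, and conjectured
that $\mathrm{PSL}_n(\FF_q)$ is a subquotient of the Galois group of any
generically Galois extension $S$ with $z\in(x,y)S$. We deduce this from a lemma.

\begin{lemma}\label{monodromy}
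Let $(R,\m)$ be a normal local domain containing $k$, with $k$ algebraically
closed in $R/\m$. Let $x,y$ generate an ideal of height two, and let $z\in R$
satisfy
\[
z\notin(x,y)R\qquad\text{and}\qquad g(z/xy)\in R_x+R_y .
\]
Let $S$ be the integral closure of $R$ in a finite Galois extension of $K$ with
group $G$. If $z\in(x,y)S$, then $g$ splits over the residue field of $S$ at each
maximal ideal, and $\GL_n(\FF_q)$ is a subquotient of $G$.
\end{lemma}

\begin{proof}
Write $z=ux+vy$ with $u,v\in S$, and $g(z/xy)=\alpha+\beta$ with $\alpha\in R_y$
and $\beta\in R_x$. Since $S$ is normal and $(x,y)S$ has height two, we have
$S_x\cap S_y=S$. Hence $S$ contains the elements
\[
h=g(u/y)-\alpha=\beta-g(v/x),\qquad
\delta_\sigma=\frac{\sigma u-u}{y}=\frac{v-\sigma v}{x}\quad(\sigma\in G).
\]
They satisfy $g(\delta_\sigma)=\sigma h-h$.

Let $A$ be the strict henselization of $R$. Then $S\otimes_RA$ is a product of
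strictly henselian local rings, and $(S\otimes_RA)^G=A$ by flatness, so $G$
permutes the factors transitively. Fix a maximal ideal $\n$ of $S$ and a factor
$A'$ whose maximal ideal lies over $\n$. Let $\Gamma$ be the stabilizer of this
factor. Then $(A')^\Gamma=A$. Moreover $\Gamma$ acts trivially on the residue
field of $A'$, which is purely inseparable over that of $A$. Thus for
$\sigma\in\Gamma$, the image of $\delta_\sigma$ in $S/\n$ is a root of $g$.

Suppose that all these roots are zero. By Hensel's lemma there is $h'\in A'$ with
$g(h')=h$. For $\sigma\in\Gamma$, the element $\delta_\sigma-(\sigma h'-h')$ is a
root of $g$ in the maximal ideal of $A'$. It is therefore zero, as $c_n$ is a
unit. It follows that $u-yh'$ and $v+xh'$ are fixed by $\Gamma$, and so
\[
z=(u-yh')x+(v+xh')y\ \in\ (x,y)A\cap R=(x,y)R ,
\]
a contradiction.

Hence $S/\n$ contains a nonzero root of $g$. The extension $R/\m\subseteq S/\n$
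is normal, and the stabilizer of $\n$ in $G$ maps onto its automorphism group.
Since the nonzero roots of $g$ are conjugate over $R/\m$, they all lie in $S/\n$.
So this stabilizer maps onto $\GL_n(\FF_q)$.
\end{proof}

\begin{theorem}\label{conjecture}
Let $R$ be the ring \eqref{ssring}, and let $S$ be a module--finite generically
Galois extension with group $G$ such that $z\in(x,y)S$. Then $\GL_n(\FF_q)$ is a
subquotient of $G$. In particular $G$ is not solvable if $n\ge3$, or if $n=2$ and
$q\ge4$.
\end{theorem}

\begin{proof}
The defining equation can be solved for $a$ where $x\ne0$, and for $b$ where
$y\ne0$. So $R_x$ and $R_y$ are localizations of polynomial rings, and the
hypersurface $R$ is normal. We have $R/(x,y)=k(a,b)[z]/(z^Q)$, and
$g(z/xy)=-a/y^Q-b/x^Q$. Replace $S$ by its normalization, localize at $(x,y,z)R$,
and apply Lemma \ref{monodromy}.
\end{proof}

Every finite group embeds in some $\GL_n(\FF_p)$. Hence a class of finite groups
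that is closed under subquotients suffices for plus closure only if it contains
all finite groups.

\begin{remark}
In \cite[Example 4.2]{SS} it is further conjectured that $g$ splits over the
\emph{fraction} field of $S$. This is false for $q>2$. Let $L$ be the splitting
field over $K$ of $g(T)+yT+a/y^Q$, and let $\theta$ be a root. The elements
$u=y\theta$ and $v=(z-ux)/y$ satisfy
\[
y^Qg(u/y)+y^Qu+a=0,\qquad x^Qg(v/x)=x^Qu-b .
\]
They are thus integral over $R$, and $z=ux+vy$. The $c_n$--adic valuation of
$K=\FF_q(a,c_1,\dots,c_n,x,y,z)$ is unramified in $L$, because $c_n+y$ is a unit
for it. But $g$ has a root of value $1/(q-1)$, so it does not split over $L$.
\end{remark}

Sannai and Singh also expected that solvable extensions do not suffice to
annihilate lower local cohomology \cite[Example 4.3]{SS}. We confirm this with a
ring different from theirs.

\begin{example}
Let $k'$ be the splitting field of $g$ over $k$, and let $V\subset k'$ be the
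group of roots. Let $\lambda\in V$ act on $k'[u_1,u_2,u_3,x_1,x_2,x_3]$ by
$u_i\mapsto u_i+\lambda x_i$, fixing $k'$ and the $x_i$. The normal domain
$R'=k[u,x]\cap k'[u,x]^V$ contains
\[
x_i,\qquad a_i=x_i^Qg(u_i/x_i),\qquad z_{ij}=u_ix_j-u_jx_i ,
\]
and it is module--finite over $k[x,a]$, since $k[u,x]$ is. Let $(R,\m)$ be the
localization of $R'$ at the contraction of $(x_1,x_2,x_3)k[u,x]$. Then
$x_1,x_2,x_3$ is a system of parameters of $R$, the residue field lies in $k(u)$,
and
\[
g(z_{12}/x_1x_2)=a_1/x_1^Q-a_2/x_2^Q .
\]
Suppose $z_{12}=r_1x_1+r_2x_2$ with $r_i\in R$. Then $u_1-r_2=hx_1$ for some $h$
in $D=k'[u,x]_{(x)}$. Applying a nonzero $\lambda\in V$ shows that $\lambda$
sends $h$ to $h+\lambda$. This is impossible, as $V$ acts trivially on the
residue field of $D$. So $z_{12}\notin(x_1,x_2)R$.

The \v Cech cocycle $(z_{ij}/x_ix_j)$ defines a class in $H^2_\m(R)$. If this
class dies in a normal module--finite extension $S$, then
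$z_{12}/x_1x_2\in S_{x_1}+S_{x_2}$. Since $x_1,x_2$ is a regular sequence on $S$,
it follows that $z_{12}\in(x_1,x_2)S$. By Lemma \ref{monodromy}, every
module--finite generically Galois extension annihilating $H^2_\m(R)$ has
$\GL_n(\FF_q)$ as a subquotient of its group. In particular, for $n\ge3$, the
integral closure of $R$ in the maximal solvable extension of $K$ is not a big
\CM\ algebra.
\end{example}

\end{document}
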